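\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\bPi}{\mathbf{\Pi}^0}
\newcommand{\bSigma}{\mathbf{\Sigma}^0}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Iso}{Iso}

\title[Common sections and proper jumps]{Common sections of Polish groups and properness of the $\Gamma$-jump}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Borel orbit equivalence relations of two Polish groups have common lower bounds of arbitrarily high potential complexity if and only if the groups have common sections with continuous images of arbitrarily high Borel rank. It follows that the iterated $\Gamma$-jumps and $\Delta$-jumps of Clemens and Coskey meet in a class of bounded complexity whenever $\Gamma$ and $\Delta$ have no common infinite section. We also construct simple torsion groups whose abelian sections are all finite and whose jumps are proper. So the sufficient condition for properness found by Clemens and Coskey is not necessary, and no countable list of infinite sections can replace it.
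\end{abstract}

\maketitle

\section{Introduction}

A Borel action of a Polish group $G$ on a Polish space $X$ gives rise to the \textbf{orbit equivalence relation} $E^X_G$, whose classes are the orbits. Write $\B(G)$ for the class of equivalence relations which are Borel reducible to some $E_G^X$ that is Borel as a subset of $X^2$. How much of $G$ does $\B(G)$ remember? In particular, if one equivalence relation can be classified by two groups, must the groups have something in common?

A \textbf{section} of $G$, or a group \emph{involved} in $G$, is a quotient of a closed subgroup by a closed normal subgroup. Countable groups are given the discrete topology. If $K$ is a section of $G$, then the Mackey--Hjorth construction makes every orbit equivalence relation of $K$ Borel bireducible with one of $G$ (see \cite[3.5]{Gao09}). So $\B(K)\subseteq\B(G)\cap\B(H)$ for any common section $K$ of $G$ and $H$. This paper concerns the converse.

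\begin{ex}
At low levels of complexity there is no converse. The relation $E_0^\omega$ belongs to $\B(\Gamma^\omega)$ for every countably infinite group $\Gamma$. Yet $(\Z_2^{<\omega})^\omega$ and $(\Z_3^{<\omega})^\omega$ have no non-trivial common section. Here $\Z_p^{<\omega}$ is the direct sum of countably many cyclic groups of order $p$.
\end{ex}

\begin{ex}\label{ex: earlier}
Certain equivalence relations are known to constrain the groups which classify them.
\begin{enumerate}
\item (Allison \cite{All23}) A non-archimedean Polish group which classifies $=^+$ has $S_\infty$ as a section.
\item (Allison--Panagiotopoulos \cite{AP21}) Some orbit equivalence relation of the full wreath product $\Z\wr\Z$ is generically ergodic with respect to all actions of TSI Polish groups.
\item (Shani \cite{Sha22}) Suppose each homomorphism from $\Gamma$ to a section of $\Delta$ has finite image and kernel isomorphic to $\Gamma$. Then some orbit equivalence relation of $\Gamma\wr\Gamma$ is generically ergodic with respect to all actions of $\Delta\wr\Delta$.
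\end{enumerate}
\end{ex}

Our main result applies to all Polish groups, and asks nothing of the equivalence relations except that they be complicated. Recall that $E$ is \textbf{potentially} $\bPi_\alpha$ if it is $\bPi_\alpha$ in the square of some Polish topology with the given Borel sets. This property passes downward under Borel reducibility. Call a class of equivalence relations \textbf{bounded} if there is one $\alpha<\omega_1$ such that all its members are potentially $\bPi_\alpha$.

\begin{thm}\label{thm: main}
For Polish groups $G$ and $H$, the following are equivalent.
\begin{enumerate}
\item The class $\B(G)\cap\B(H)$ is unbounded.
\item For every $\alpha<\omega_1$ there are a common section $K$ of $G$ and $H$, and a continuous injective homomorphism of $K$ into a Polish group, whose image is not $\bPi_\alpha$.
\end{enumerate}
In particular, if all common sections of $G$ and $H$ are locally compact, then $\B(G)\cap\B(H)$ is bounded.
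\end{thm}

Our applications are to the jump operators of Clemens and Coskey \cite{CC22}. For a countable group $\Gamma$ and an equivalence relation $E$ on $X$, the \textbf{$\Gamma$-jump} $E^{[\Gamma]}$ relates $x,y\in X^\Gamma$ when some shift of $x$ is coordinatewise $E$-equivalent to $y$. The \textbf{iterated $\Gamma$-jumps} start with equality on two points as $J_0^{[\Gamma]}$, and continue by
\[
J^{[\Gamma]}_{\alpha+1}=\big(J^{[\Gamma]}_\alpha\big)^{[\Gamma]},\qquad
J^{[\Gamma]}_\lambda=\Big(\bigoplus_{\alpha<\lambda}J_\alpha^{[\Gamma]}\Big)^{[\Gamma]}\quad\text{for limit }\lambda.
\]
Let $\mathcal J(\Gamma)$ be the class of equivalence relations Borel reducible to some $J^{[\Gamma]}_\alpha$. For instance, $\mathcal J(\Z)$ consists of the relations reducible to isomorphism of countable scattered linear orders of some fixed rank \cite[Theorem 6]{CC22}. Shani \cite{Sha22} found pairs of groups for which neither of $\mathcal J(\Gamma)$, $\mathcal J(\Delta)$ contains the other. Theorem~\ref{thm: main} controls their whole intersection.

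\begin{cor}\label{cor: jumps}
If the countable groups $\Gamma$ and $\Delta$ have no common infinite section, then $\mathcal J(\Gamma)\cap\mathcal J(\Delta)$ is bounded.
\end{cor}

The $\Gamma$-jump is \textbf{proper} if $E<_B E^{[\Gamma]}$ for every Borel $E$ with at least two classes. Clemens and Coskey proved that it is proper when $\Z$ or some $\Z_p^{<\omega}$ is a section of $\Gamma$, and they left open the problem of determining the groups with a proper jump. Their proof rests on Solecki's analysis of products of abelian groups \cite{Sol95}. We show that properness need not have an abelian source.

\begin{thm}\label{thm: exotic}
Let $\pi$ be an infinite set of odd primes. There is a two-generated simple torsion group $\Gamma$ such that:
\begin{enumerate}
\item all subgroups of $\Gamma$ are finitely generated, and the prime divisors of the orders of its elements lie in $\pi$;
\item every infinite section of $\Gamma$ has elements of infinitely many prime orders;
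\item $\mathcal J(\Gamma)$ is unbounded and the $\Gamma$-jump is proper.
\end{enumerate}
In particular, all solvable sections of $\Gamma$ are finite.
\end{thm}

\begin{cor}\label{cor: continuum}
There is a family of continuum many two-generated simple groups, all with proper jumps, such that:
\begin{enumerate}
\item each $\mathcal J(\Gamma)$ is unbounded, while $\mathcal J(\Gamma)\cap\mathcal J(\Delta)$ is bounded for distinct members $\Gamma,\Delta$;
\item $\mathcal J(\Gamma)\cap\B(H)$ is bounded for each member $\Gamma$ and each solvable Polish group $H$;
\item each infinite group is a section of at most one member.
\end{enumerate}
Hence there is no countable set of infinite groups which contains a section of every group with a proper jump.
\end{cor}

Theorem~\ref{thm: exotic} comes from the following criterion. Say that an epimorphism $\theta\colon P\to Q$ of countable groups is \textbf{invisible} if $P$ has normal subgroups $U_0\geq U_1\geq\cdots$ with $\bigcap_iU_i=1$ and $\theta(U_i)=Q$ for all $i$.

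\begin{thm}\label{thm: tower}
Suppose that $\Gamma$ has non-trivial subgroups $P_0,P_1,\dots$ and that there are invisible epimorphisms $P_{n+1}\to P_n$ for all $n$. Then $\mathcal J(\Gamma)$ is unbounded and the $\Gamma$-jump is proper.
\end{thm}

We do not obtain an algebraic characterization of the groups with a proper jump. Also, the bound in Theorem~\ref{thm: main} comes from a boundedness argument and is not explicit.

\begin{question}
\begin{enumerate}
\item Can one section $K$ serve for all $\alpha$ in Theorem~\ref{thm: main}?
\item If $\Gamma$ and $\Delta$ have no common infinite section, is every member of $\mathcal J(\Gamma)\cap\mathcal J(\Delta)$ Borel reducible to $=^+$?
\end{enumerate}
\end{question}

To prove Theorem~\ref{thm: main} we let $G\times H$ act on a single space and record a long initial part of the Scott analysis of one orbit. The conditions on such a record are analytic, so there is a record of ill-founded length. It has many symmetries, and these form the common section. The use of boundedness to produce ill-founded ranks goes back to Morley and L\'opez-Escobar. Hjorth \cite{Hjo01} used a model-theoretic construction of symmetries to find $S_\infty$ as a section of a Polish group. The topologies in Section~\ref{sec: prelim} are a metric version of Hjorth's Scott analysis \cite{Hjo00} and of Solecki's approximations to Polishable subgroups \cite{Sol99,FS06}, and the lemmas there are of a familiar kind (see \cite{HS99}). Theorem~\ref{thm: tower} adapts the inductive constructions of \cite{Sol95,FS06}. The groups in Theorem~\ref{thm: exotic} are built by Olshanskii's method \cite{Ols93}. We control them through the cohomology of Dehn fillings, as is done for torsion-free monsters in \cite{FFS25}.

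\section{Proofs of Corollary~\ref{cor: jumps}, Theorem~\ref{thm: exotic}, and Corollary~\ref{cor: continuum}}

We first derive these statements from Theorems~\ref{thm: main} and~\ref{thm: tower} and from one group-theoretic proposition.

\subsection{Corollary~\ref{cor: jumps}}\label{subsec: jumps}

Let $\Gamma^{\wr\omega}$ be the automorphism group of the full $\Gamma$-tree $\Gamma^{<\omega}$, in which the children of each node form a copy of $\Gamma$ \cite[Section 4]{CC22}. Since $\Gamma^{\wr\omega}\wr\Gamma\cong\Gamma^{\wr\omega}$, induction shows that each $J^{[\Gamma]}_\alpha$ is induced by a Borel action of $\Gamma^{\wr\omega}$. So $\mathcal J(\Gamma)\subseteq\B(\Gamma^{\wr\omega})$.

Call a Polish group $K$ a \textbf{$\Gamma$-group} if it has a neighborhood basis at the identity of open subgroups $K=K_0\trianglerighteq K_1\trianglerighteq\cdots$, where each $K_n/K_{n+1}$ is a section of $\Gamma$. Sections of $\Gamma$-groups are $\Gamma$-groups. The group $\Gamma^{\wr\omega}$ is one: list the nodes of the tree so that each comes after its parent, and let $K_n$ fix the first $n$ nodes.

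Let $K$ be a common section of $\Gamma^{\wr\omega}$ and $\Delta^{\wr\omega}$, with corresponding chains $(K_n)$ and $(K'_j)$. The groups $(K_n\cap K'_j)K_{n+1}$ form a subnormal series from $K_n$, which reaches $K_{n+1}$ after finitely many steps. Its factors are sections of both $K_n/K_{n+1}$ and $K'_j/K'_{j+1}$, so they are finite. Thus every $K_n$ has finite index, and $K$ is compact. Now apply Theorem~\ref{thm: main}.

\subsection{Theorem~\ref{thm: exotic}}

Fix $\pi$. A \textbf{$\pi$-group} is a torsion group in which the order of each element has all its prime divisors in $\pi$. Let $\N$ be the class of $\pi$-groups satisfying (1) and (2) of Theorem~\ref{thm: exotic}. It contains the finite $\pi$-groups and is closed under sections and extensions. We prove the following in Section~\ref{sec: groups}.

\begin{prop}\label{prop: groups}
For every $Q\in\N$ there are $P\in\N$ and an invisible epimorphism $P\to Q$.
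\end{prop}

Start with a cyclic group $P_0$ whose order is in $\pi$, and obtain groups $P_n\in\N$ with invisible epimorphisms $P_{n+1}\to P_n$. The group $P_1$ is infinite, since an invisible epimorphism from a finite group has trivial image. We now use a theorem of Obraztsov.

\begin{fact}[{\cite[Theorem 35.1]{Ols91}}]
Let $P_0,P_1,\dots$ be non-trivial countable groups without involutions, and let $q$ be a sufficiently large odd number. There is a two-generated simple group containing every $P_n$, in which each proper subgroup is cyclic of order dividing $q$ or is conjugate into some $P_n$.
\end{fact}

Take $q\in\pi$ and let $\Gamma$ be this group. Its proper subgroups are in $\N$. It is two-generated and simple, and it has elements of infinitely many prime orders because $P_1$ does. So $\Gamma\in\N$, and Theorem~\ref{thm: tower} gives (3). A solvable section of $\Gamma$ is a finitely generated solvable torsion group, hence finite.

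\subsection{Corollary~\ref{cor: continuum}}

Apply Theorem~\ref{thm: exotic} to each member of an almost disjoint family of continuum many infinite sets of odd primes. An infinite common section of two of the resulting groups would have elements of infinitely many prime orders, all in a finite set. This proves (3), and (1) follows from Corollary~\ref{cor: jumps}. For (2), a common section $K$ of $\Gamma^{\wr\omega}$ and $H$ is a solvable $\Gamma$-group. Its factors $K_n/K_{n+1}$ are finite, so $K$ is compact and Theorem~\ref{thm: main} applies.

\section{Preliminaries}\label{sec: prelim}

A Polish $G$-space is a Polish space with a continuous action of $G$. We use two standard theorems freely. First, Borel actions can be made continuous, and an invariant Borel subset of a Polish $G$-space is a Polish $G$-space in some finer topology \cite[Chapter 5]{BK96}. Second, by Effros' theorem, the map $g\mapsto gz$ is open onto the orbit $Gz$ whenever this orbit is $G_\delta$ (see \cite[3.2]{Gao09}).

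\subsection{Derived topologies}

Fix a compatible right-invariant metric on the Polish group $G$, bounded by $1$. Let $\|g\|$ be the distance from $g$ to $1$, and let $B_r=\{g:\|g\|<r\}$. Then $B_r^{-1}=B_r$ and $B_rB_s\subseteq B_{r+s}$.

Let $G$ act continuously on a space $(Z,\tau)$ whose topology is given by a pseudometric $d_0$. Put $\tau_0=\tau$. For $1\le\alpha<\omega_1$ let
\[
d_\alpha(z,w)=\inf\{r>0:\ z\in\cl_{\tau_\beta}(B_rw)\text{ and }w\in\cl_{\tau_\beta}(B_rz)\text{ for all }\beta<\alpha\},
\]
where $\inf\emptyset=\infty$, and let $\tau_\alpha$ be the topology of $d_\alpha$. These topologies do not depend on the metric chosen on $G$.

\begin{lem}\label{lem: basic}
Let $\alpha\geq1$.
\begin{enumerate}
\item $d_\alpha$ is a pseudometric with values in $[0,\infty]$, and $d_\alpha(gz,z)\le\|g\|$. Each $g$ acts $d_\alpha$-uniformly continuously, and the action is $\tau_\alpha$-continuous.
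\item The topologies $\tau_\beta$ increase with $\beta$, and $(\tau_\eta)_\beta=\tau_{\eta+\beta}$.
\item A continuous equivariant map does not increase $d_\alpha$. It preserves $d_\alpha$ if the topology of its domain is the one induced by the map.
\item If $(Z,\tau)$ is Polish, then $d_\alpha$ is Borel, and the Borel rank of $\{d_\alpha<\infty\}$ has a bound depending only on $\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
Argue by induction, taking closures in $\tau_\beta$ for $\beta<\alpha$. If $z\in\cl(B_rw)$ and $w\in\cl(B_sv)$, then $z\in\cl(B_{r+s}v)$. If $z\in\cl(B_rw)$ and $gB_rg^{-1}\subseteq B_s$, then $gz\in\cl(B_sgw)$. These give (1).

Clearly $d_\beta\le d_\alpha$ for $1\le\beta\le\alpha$. Given a $\tau$-open set $O\ni z$, choose a $\tau$-open $O'\ni z$ and $r>0$ with $B_rO'\subseteq O$. Then $d_1(z,w)<r$ implies $w\in O$, so $\tau_0\subseteq\tau_1$. The rest of (2), and (3), follow from the definition. For (4), let $D\le G$ be countable and dense, and note that
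\begin{equation}\label{eq: countable}
z\in\cl_{\tau_\beta}(B_rw)\iff\forall n\ \exists g\in D\cap B_r\ \ d_\beta(gw,z)<2^{-n}.\qedhere
\end{equation}
\end{proof}

Say that $\tau_\alpha$ \textbf{resolves} the orbit $Gz$ if it induces on $Gz$ the quotient topology of $G/G_z$. Equivalently, each $B_rz$ is a $\tau_\alpha$-neighborhood of $z$ in $Gz$.

\begin{lem}\label{lem: vaught}
Let $Z$ be a Polish $G$-space, and suppose that $B_rz$ is $\bPi_\alpha$ for all rational $r>0$. Then for such $r$, $d_\alpha(z,w)<r$ implies $w\in B_{3r}z$. In particular, $\tau_\alpha$ resolves $Gz$.
\end{lem}

\begin{proof}
Write $\forall^*$ for ``for comeager many''. We show by induction on $\alpha$ that for any $z,w$ with $d_\alpha(z,w)<r$, any $A\in\bPi_\alpha$, and any open $U,V\subseteq G$ with $VB_r\subseteq U$,
\[
\forall^*g\in U\ (gz\in A)\quad\Longrightarrow\quad\forall^*g\in V\ (gw\in A).
\]
If $A$ is closed, then $Vw\subseteq\cl(Uz)\subseteq A$. Let $\alpha>1$ and suppose the conclusion fails. There are $\beta<\alpha$, a $\bPi_\beta$ set $C$ disjoint from $A$, and a non-empty open $V'\subseteq V$ such that $\forall^*g\in V'\,(gw\in C)$. Choose a non-empty open $V''$ and $\varepsilon>0$ with $V''B_\varepsilon\subseteq V'$, and then $b\in B_r$ with $d_\beta(bz,w)<\varepsilon$. By induction, $\forall^*g\in V''\,(gbz\in C)$. This is impossible, as $V''b\subseteq U$.

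The lemma is the case $A=B_{2r}z$, $U=B_{2r}$, $V=B_r$.
\end{proof}

\begin{lem}\label{lem: bound}
For each $\gamma\geq 1$ there is $\xi(\gamma)<\omega_1$ with the following property. If $\tau_\gamma$ resolves every orbit of a Polish $G$-space $(Z,\tau)$, then $E^Z_G$ is $\bPi_{\xi(\gamma)}$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem: basic}(4), it is enough to show that $E_G^Z=\{d_{\gamma+1}<\infty\}$. Points of one orbit are at distance at most $1$. If $d_{\gamma+1}(z,w)<\infty$, then $Gz$ and $Gw$ are both dense in the metrizable space $(Gz\cup Gw,\tau_\gamma)$. Both are Polish in $\tau_\gamma$, so they are dense $G_\delta$ sets in a completion of this space. Hence they meet.
\end{proof}

\subsection{The rank of an injection}

Let $\iota\colon K\to K'$ be a continuous injective homomorphism of Polish groups. Then $K$ acts on $K'$ by left translation. The orbit equivalence relation $E_\iota$ is Borel, because $\iota(K)$ is Borel. The \textbf{rank} of $\iota$ is the least $\alpha$ such that $\tau_\alpha$ resolves the orbit $\iota(K)$.

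\begin{lem}\label{lem: rank}
Let $\alpha\geq2$. If $E_\iota$ is potentially $\bPi_\alpha$, then $\iota(K)$ is $\bPi_\alpha$. If $\iota(K)$ is $\bPi_\alpha$, then $\iota$ has rank at most $\alpha+2$.
\end{lem}

\begin{proof}
A Borel map is continuous on a dense $G_\delta$ set. So if $E_\iota$ is potentially $\bPi_\alpha$, there is a dense $G_\delta$ set $C\subseteq K'$ for which $E_\iota\cap C^2$ is $\bPi_\alpha$. Now $k\in\iota(K)$ if and only if $(x,kx)\in E_\iota\cap C^2$ for comeager many $x$. This is a $\bPi_\alpha$ condition by Montgomery's theorem \cite[22.22]{Kec95}.

Suppose $\iota(K)$ is $\bPi_\alpha$. Hjorth \cite{Hjo99} showed that an invariant $\bSigma_{\alpha+1}$ set becomes open in some finer Polish topology which keeps the action continuous and whose open sets are $\bSigma_{\alpha+1}$. By Effros' theorem, the sets $\iota(B_r)$ are open in such a topology. So they are $\bPi_{\alpha+2}$, and Lemma~\ref{lem: vaught} applies.
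\end{proof}

\section{Configurations for a pair of groups}\label{sec: config}

Fix Polish groups $G$ and $H$, and let $\GG=G\times H$. We view $G$ and $H$ as subgroups of $\GG$. In this section and the next, $B_r$ and $d_\alpha$ refer to $\GG$.

\subsection{A common space}

Call a Polish $\GG$-space \textbf{linked} if its orbit equivalence relation is Borel and all its $G$-orbits and $H$-orbits are closed. A topology on it is \textbf{admissible} if it is a finer Polish topology in which the action is continuous. A linked space remains linked in any admissible topology, and the join of countably many admissible topologies is admissible.

\begin{lem}\label{lem: linked}
Every $E\in\B(G)\cap\B(H)$ is Borel reducible to $E^Z_{\GG}$ for some linked $Z$.
\end{lem}

\begin{proof}
Let $f,f'$ reduce $E$ to Borel relations $E_G^X$ and $E_H^Y$, where the actions are continuous. Call $R\subseteq X\times Y$ coherent if $x\mathrel{E^X_G}x'\iff y\mathrel{E^Y_H}y'$ for all $(x,y),(x',y')\in R$. The range of $(f,f')$ is analytic and coherent. By the first reflection theorem \cite[35.10]{Kec95}, a coherent analytic set is contained in a coherent Borel set. The $\GG$-saturation of a coherent Borel set is coherent and analytic. Alternating these two steps and taking the union, we find a coherent invariant Borel set $Z$ containing the range of $(f,f')$.

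By coherence, the $H$-orbit of $(x,y)\in Z$ is $Z\cap(\{x\}\times Y)$, and similarly for $G$. So $Z$ is linked in any Polish $\GG$-topology refining the product topology, and $(f,f')$ is the required reduction.
\end{proof}

The next lemma finds one step of the Scott analysis which no change of topology can shorten.

\begin{lem}\label{lem: gap}
Let $\gamma\geq1$, and let $Z$ be linked with $E^Z_\GG$ not potentially $\bPi_{\xi(\gamma)}$. There is an admissible $t$ such that for every admissible $t'\supseteq t$ there are $z\in Z$ and $g_n\in\GG$ with $g_nz\to z$ in $t'_\gamma$ but not in $t_{\gamma+1}$.
\end{lem}

\begin{proof}
Otherwise each admissible $t$ has an admissible refinement $t'$ with $t_{\gamma+1}\subseteq t'_\gamma$ on every orbit. Let $\tau$ be the topology of $Z$. We claim that for each $\beta<\omega_1$ there is an admissible $s$ with $\tau_\beta\subseteq s_\gamma$ on every orbit. For $\beta=0$ take $\tau$. For $\beta>0$, let $t$ be the join of the topologies obtained for the ordinals $\beta'<\beta$. On each orbit $\tau_{\beta'}\subseteq t_\gamma$ for all $\beta'<\beta$, and so $\tau_\beta\subseteq t_{\gamma+1}\subseteq t'_\gamma$. This proves the claim.

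Since $E^Z_\GG$ is Borel, so are the relations $w\in B_rz$ \cite[7.1.2]{BK96}. By Lemma~\ref{lem: vaught}, some $\tau_\beta$ resolves all orbits. Then so does the corresponding $s_\gamma$, contrary to Lemma~\ref{lem: bound}.
\end{proof}

\subsection{Configurations}

Let $\Omega$ be the space of sequences $p=(p_n)_{n<\omega}$ of functions $p_n\colon\GG^2\to[0,1]$ satisfying
\[
|p_n(g,h)-p_n(g',h')|\le\|g'g^{-1}\|+\|h'h^{-1}\|.
\]
It is compact and metrizable under pointwise convergence, and $\GG$ acts on it continuously by $(lp)_n(g,h)=p_n(gl,hl)$.

A \textbf{gauge} is a pseudometric $e$ on $\GG$ such that $e(g,h)\le\|gh^{-1}\|$ and each left translation is $e$-uniformly continuous. The action of $\GG$ on $(\GG,e)$ by left translation is then continuous. We write $e_\beta$ for the derived pseudometrics of this action, with $e_0=e$.

Fix an ordinal $1\le\delta<\omega_1$.

\begin{defn}
Let $I$ be a countable linear order with a largest element $\top$. A \textbf{configuration} over $I$ consists of a point $p\in\Omega$, gauges $e^i$ for $i\in I$, and a sequence $(g_n)$ in $\GG$, subject to the following conditions, where $a=p_0$ and $e=e^\top$.
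\begin{enumerate}
\item[(C1)] $a$ is a gauge and $a\le e$.
\item[(C2)] If $e^i(g,h)<r$, then $gp\in\cl(B_rhp)$, and $g\in\cl_{e^j}(B_rh)$ for all $j<i$.
\item[(C3)] $e_\delta(g_n,1)\to0$, but $a_{\delta+1}(g_n,1)\not\to0$.
\item[(C4)] For $F\in\{G,H\}$ put $N_F=\{u\in F: up=p,\ a(u,1)=0\}$. For each $r>0$ there is an open $O\ni p$ with $\{f\in F:fp\in O\}\subseteq B_rN_F$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem: wellfounded}
If $\B(G)\cap\B(H)$ is unbounded, then for every $1\le\eta<\omega_1$ there is a configuration over the interval of ordinals $[1,\eta]$.
\end{lem}

\begin{proof}
Let $\gamma=\eta+\delta$. By Lemma~\ref{lem: linked} there is a space $Z$ satisfying the hypothesis of Lemma~\ref{lem: gap}. Let $t$ be the topology provided by that lemma, and let $(O_n)$ be a basis for $t$. For $z\in Z$ define $p^z\in\Omega$ by
\[
p^z_0(g,h)=d^{\,t}_\eta(gz,hz),\qquad p^z_{n+1}(g,h)=\inf\big(\{\|u\|:ugz\in O_n\}\cup\{1\}\big).
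\]
The map $z\mapsto p^z$ is Borel and equivariant. Its graph is an invariant Borel subset of $(Z,t)\times\Omega$, so the map is continuous in some admissible $t'\supseteq t$. Take $z$ and $(g_n)$ for this $t'$, and put
\[
p=p^z,\qquad e^i(g,h)=d^{\,t'}_i(gz,hz)\quad(1\le i\le\eta).
\]

Conditions (C1) and (C2) follow from Lemma~\ref{lem: basic} and the continuity of $w\mapsto p^w$. The pseudometrics $e_\delta$ and $a_{\delta+1}$ are the pullbacks of $d^{\,t'}_\gamma$ and $d^{\,t}_{\gamma+1}$, which gives (C3).

For (C4), suppose $f_k\in F$ and $f_kp\to p$. Given a $t$-open set $O\ni z$, choose $n$ and $0<r\le1$ with $z\in O_n$ and $B_rO_n\subseteq O$. Since $p_{n+1}(1,1)=0$, we eventually have $p^{f_kz}_{n+1}(1,1)<r$, and then $f_kz\in O$. So $f_kz\to z$ in $t$. The orbit $Fz$ is $t$-closed. By Effros' theorem, for each $r>0$ the element $f_k$ eventually lies in $B_rF_z\subseteq B_rN_F$.
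\end{proof}

\begin{lem}\label{lem: illfounded}
If $\B(G)\cap\B(H)$ is unbounded, then there is a configuration over a linear order which is not well-founded.
\end{lem}

\begin{proof}
Fix countable dense subgroups $D_G\le G$ and $D_H\le H$, and let $D=D_G\times D_H$. A gauge is determined by its values on $D$. By the Lipschitz bounds, it suffices to check (C1) and (C2) for group elements in $D$ and rational $r$. So these conditions are Borel. The pseudometrics $e_\delta$ and $a_{\delta+1}$ are Borel functions of $e$ and $a$ by \eqref{eq: countable}, so (C3) is Borel. In (C4) it suffices to consider $f\in D_F$, at the cost of doubling $r$, and the statement $f\in B_rN_F$ is analytic.

Thus the set of linear orders on $\omega$ which carry a configuration is analytic. It contains well-orders of unbounded countable type by Lemma~\ref{lem: wellfounded}. By the boundedness theorem \cite[31.2]{Kec95}, it does not consist only of well-orders.
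\end{proof}

\section{Proof of Theorem~\ref{thm: main}}

Assume (2). For $\alpha\geq2$ and an injection $\iota$ as in (2), the relation $E_\iota$ lies in $\B(K)\subseteq\B(G)\cap\B(H)$. It is not potentially $\bPi_\alpha$ by Lemma~\ref{lem: rank}. This gives (1). The last assertion of the theorem will follow from the equivalence, since a continuous image of a locally compact Polish group is $\sigma$-compact.

Assume (1), and fix $1\le\delta<\omega_1$. By Lemma~\ref{lem: rank}, it suffices to find a common section with an injection of rank greater than $\delta$. Take a configuration over an ill-founded order $I$, and let $L$ be the stabilizer of $p$ in $\GG$.

\subsection{Symmetries of the configuration}

\begin{claim}\label{claim: symmetry}
If $e(h_n,1)\to0$, then $h_n=c_nl_n$ for some $l_n\in L$ and $c_n\to1$.
\end{claim}

\begin{proof}
Let $J\subseteq I$ be the set of elements with an infinite descending sequence below them. Then $\top\in J$, and $J$ has no least element. We show by induction on $1\le\beta<\omega_1$ that, in the $\GG$-space $\Omega$,
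\[
d_\beta(gp,hp)\le e^i(g,h)\qquad\text{for all }i\in J\text{ and }g,h\in\GG.
\]
Suppose $e^i(g,h)<r$. By (C2), $gp\in\cl(B_rhp)$. Choose $j<i$ in $J$. By (C2) again, there are $b_k\in B_r$ with $e^j(b_kh,g)\to0$. By induction, $d_{\beta'}(b_khp,gp)\to0$ for $1\le\beta'<\beta$. The same holds with $g$ and $h$ exchanged, so $d_\beta(gp,hp)\le r$.

Each $B_rp$ is Borel, being the image of an open subset of $\GG/L$ under a continuous injection. Choose $\beta$ so that $B_rp$ is $\bPi_\beta$ for all rational $r$. By Lemma~\ref{lem: vaught}, $e(h,1)<r$ implies $hp\in B_{3r}p$, that is, $h\in B_{3r}L$.
\end{proof}

\subsection{The common section}

Since $L$ fixes $p$, we have $a(gl,hl)=a(g,h)$ for $l\in L$. Let $S$ be the metric completion of $(\GG,a)$, a Polish metric space. The formula $\rho(l)(g)=gl^{-1}$ defines a continuous homomorphism $\rho$ from $L$ to the Polish group $\Iso(S)$. Now $\rho(l_n)\to\rho(l)$ if and only if $a(gl_n,gl)\to0$ for all $g$. As $a$ is a gauge, this just says that $a(l_n,l)\to0$. So $\rho$ induces the $a$-topology on $L$, and its kernel is
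\[
N=\{l\in L:a(l,1)=0\}.
\]
Put $K=L/N$, and let $\iota\colon K\to\Iso(S)$ be the induced injection.

\begin{claim}
$K$ is a section of both $G$ and $H$.
\end{claim}

\begin{proof}
Suppose $(x_n,y_n)\in L$ and $x_n\to1$ in $G$. Then $y_np=x_n^{-1}p\to p$. By (C4) there are $u_n\in N_H$ with $y_nu_n\to1$. Applied to constant sequences, this shows that the kernel $L\cap H$ of the projection $L\to G$ is the closed group $N_H$. Applied in general, it shows that $L/N_H\to G$ is a topological embedding. The image is Polish, hence closed in $G$. Since $N_H\le N$, the group $K$ is a quotient of this closed subgroup. The argument for $H$ is the same.
\end{proof}

\subsection{Conclusion of the proof}

Let $\sigma_\beta$ be the derived topologies for the left translation action of $L$ on $(L,a)$. These are the pullbacks under $\rho$ of the topologies used to define the rank of $\iota$.

\begin{claim}\label{claim: compare}
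For every $\beta$, the topology of $e_\beta$ on $L$ contains $\sigma_\beta$.
\end{claim}

\begin{proof}
For $\beta=0$ this is (C1). Let $\beta\geq1$ and $l,l'\in L$, with $e_\beta(l,l')<s<r$. It suffices to show that $l\in\cl_{\sigma_{\beta'}}((B_r\cap L)l')$ for each $\beta'<\beta$.

Choose $b_k\in B_s$ with $b_kl'\to l$ in $e_{\beta'}$. Then $l^{-1}b_kl'\to1$ in $e$. By Claim~\ref{claim: symmetry}, $l^{-1}b_kl'=c_km_k$ with $c_k\to1$ and $m_k\in L$. Put $b'_k=(lc_k^{-1}l^{-1})b_k$. Then $b_k'l'=lm_k\in L$, so $b'_k\in B_r\cap L$ for large $k$. Also $b'_kl'\to l$ in $e_{\beta'}$, since $lc_k^{-1}l^{-1}\to1$. By induction, $b'_kl'\to l$ in $\sigma_{\beta'}$.
\end{proof}

By (C3), $g_n\to1$ in $e_\delta$, and hence in $e$. Write $g_n=c_nl_n$ as in Claim~\ref{claim: symmetry}. Then $l_n\to1$ in $e_\delta$, and so in $\sigma_\delta$ by Claim~\ref{claim: compare}.

Suppose that $\iota$ has rank at most $\delta$. Then $l_nN\to N$ in $K$, so $l_n=c'_nu_n$ with $c'_n\to1$ and $u_n\in N$. Points at $a$-distance zero are at distance zero in all the derived pseudometrics. Therefore
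\[
a_{\delta+1}(g_n,1)\le\|c_nc_n'\|+a_{\delta+1}(u_n,1)=\|c_nc'_n\|\to0,
\]
contrary to (C3). This proves Theorem~\ref{thm: main}.\qed

\section{Proof of Theorem~\ref{thm: tower}}

Let $\theta_n\colon P_{n+1}\to P_n$ be invisible, as witnessed by subgroups $U_{n,i}$. Given a continuous injective homomorphism $\iota\colon L\to L'$ of Polish groups, we regard the derived topologies $\tau_\beta$ of the orbit $\iota(L)$ as topologies on $L$.

\begin{lem}\label{lem: hidden}
For all $\alpha<\omega_1$ and all $n$ there are a closed subgroup $L$ of $\Gamma^\omega$, a continuous injective homomorphism $\iota$ of $L$ into a Polish group, and a continuous epimorphism $\phi\colon L\to P_n$ whose kernel is $\tau_\beta$-dense for all $\beta<\alpha$.
\end{lem}

\begin{proof}
We use induction on $\alpha$, for all $n$ at once. For $\alpha=0$ take $L=P_n$. For $\alpha>0$, choose $\alpha_0\le\alpha_1\le\cdots<\alpha$ such that each $\beta<\alpha$ is at most some $\alpha_i$. Let $(L_i,\iota_i,\phi_i)$ be given by the lemma for $\alpha_i$ and $n+1$. Define
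\[
L=\Big\{(x,(l_i))\in P_{n+1}\times\prod_iL_i:\ \phi_i(l_i)\in xU_{n,i}\text{ for all }i\Big\},
\]
and put $\iota(x,(l_i))=(\iota_i(l_i))_i$ and $\phi(x,(l_i))=\theta_n(x)$. The group $L$ is closed in a copy of $\Gamma^\omega$, and $\phi$ is onto. The map $\iota$ is injective because $\bigcap_iU_{n,i}=1$.

Let $\bar\tau_\beta$ be the topology on $L$ induced by the product of the topologies $\tau_\beta$ of the groups $L_i$. We claim that $\tau_\beta\subseteq\bar\tau_\beta$ for $\beta<\alpha$. For $\beta=0$ the two agree. Let $\beta\geq1$. Both topologies are invariant under left translation, so we compare them at the identity. Put $V_i=\phi_i^{-1}(U_{n,i})$. Any ball $B_r$ of $L$ contains a set
\[
W=\{1\}\times\prod_{i\le m}W_i\times\prod_{i>m}V_i,
\]
where $W_i\subseteq V_i$ is a ball of $L_i$, and $m$ is so large that $\alpha_i\geq\beta$ for $i>m$. Suppose $y=(x,(y_i))\in L$, and $d_\beta(y_i,1)$ is less than the radius of $W_i$ for each $i\le m$. Let $\beta'<\beta$. For $i\le m$ we have $y_i\in\cl_{\tau_{\beta'}}(W_i)$ and $1\in\cl_{\tau_{\beta'}}(W_iy_i)$. For $i>m$, every coset of the normal subgroup $V_i$ is $\tau_{\beta'}$-dense. So $y\in\cl(W)$ and $1\in\cl(Wy)$ in $\bar\tau_{\beta'}$, and by induction also in $\tau_{\beta'}$. Thus $d_\beta(y,1)\le r$, which proves the claim.

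It follows that for $\beta<\alpha$, every $\tau_\beta$-neighborhood of $1$ contains the subgroup $\{(x,(l_i))\in L:l_0=\dots=l_m=1\}$ for some $m$. The image of this subgroup under $\phi$ is $\theta_n(U_{n,m})=P_n$. So $\ker\phi$ is $\tau_\beta$-dense.
\end{proof}

Since $\ker\phi$ is a proper closed subgroup of $L$, the injection $\iota$ has rank at least $\alpha$. By Lemma~\ref{lem: rank}, the relations $E_\iota$ obtained in this way form an unbounded class. The group $\Gamma^\omega$ is a closed subgroup of $\Gamma^{\wr\omega}$, and by \cite[Theorem 2]{CC22} every Borel orbit equivalence relation of a closed subgroup of $\Gamma^{\wr\omega}$ belongs to $\mathcal J(\Gamma)$. So $\mathcal J(\Gamma)$ is unbounded.

Properness now follows as in \cite{CC22}. Suppose $E$ is Borel, has at least two classes, and $E^{[\Gamma]}\le_BE$. As $\Gamma$ is infinite, $E^\omega\le_BE^{[\Gamma]}\le_B E$ by \cite[Proposition 2.2]{CC22}. So a disjoint sum of countably many copies of $E$ reduces to $E$. By induction $J_\alpha^{[\Gamma]}\le_BE$ for all $\alpha$, which makes $\mathcal J(\Gamma)$ bounded, a contradiction.\qed

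\section{Proof of Proposition~\ref{prop: groups}}\label{sec: groups}

All groups in this section are discrete.

\subsection{Two ways to add a relation}

Call $G$ \textbf{good} if it is a non-abelian hyperbolic group, equipped with a finite family $\mathcal C$ of finite cyclic $\pi$-subgroups, such that restriction gives isomorphisms
\[
H^n(G;M)\cong\prod_{C\in\mathcal C}H^n(C;M)
\]
for all $n\geq3$ and all $G$-modules $M$. A finitely generated non-abelian free group is good, with $\mathcal C=\emptyset$.

By a theorem of Serre (see \cite{Hue79}), this condition implies that each non-trivial finite subgroup lies in $gCg^{-1}$ for a unique $C\in\mathcal C$ and a unique coset $gC$. Its normalizer and its centralizer are therefore equal to $gCg^{-1}$. As there are no involutions, all virtually cyclic subgroups of $G$ are cyclic. So each non-abelian subgroup is non-elementary and contains a free group of rank two. Each element $g$ of infinite order lies in a maximal cyclic subgroup $E(g)$, which is malnormal and quasiconvex.

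\begin{fact}[Dehn filling]\label{fact: filling}
Let $G$ be hyperbolic, $B\le G$ a malnormal quasiconvex free subgroup, and $F\subseteq G$ finite. There is a finite set $F'\subseteq B\setminus\{1\}$ such that the following holds whenever $N\trianglelefteq B$ avoids $F'$ and $\bar B=B/N$ is hyperbolic. The quotient $\bar G$ of $G$ by the normal closure of $N$ is hyperbolic, $\bar B$ embeds in $\bar G$, and $F$ maps injectively. For $n\geq3$ and all $\bar G$-modules $M$, inflation and restriction give
\[
H^n(\bar G;M)\cong H^n(G;M)\oplus H^n(\bar B;M).
\]
\end{fact}

Here $G$ is hyperbolic relative to $B$ by \cite[Theorem 7.11]{Bow12}, and the group-theoretic assertions are \cite[Theorem 1.1 and Corollary 1.2]{Osi07}. The last assertion follows from the natural isomorphism $H^n(\bar G,\bar B;M)\cong H^n(G,B;M)$ of \cite[Theorem A]{PS} and the long exact sequences of the two pairs, since $B$ is free.

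The next lemma follows the proof of \cite[Theorem 6.14]{DGO17}.

\begin{lem}\label{lem: malnormal}
Let $G$ be good, $A\le G$ non-abelian, and $t\in G\setminus\{1\}$. There are $w_1\in AtA$ and $w_2,w_3\in A$ which freely generate a malnormal quasiconvex subgroup.
\end{lem}

\begin{proof}
As $A$ is non-elementary, it contains elements $a_1,\dots,a_9$ of infinite order such that no non-trivial powers of two of them are conjugate in $G$ (see \cite{Ols93}). Then $G$ is hyperbolic relative to the groups $E_i=E(a_i)$. For large $n$ put
\[
w_1=a_1^n\,t\,a_2^na_3^n,\qquad w_2=a_4^na_5^na_6^n,\qquad w_3=a_7^na_8^na_9^n,
\]
and let $B$ be the subgroup they generate. Work in the Cayley graph for $X\sqcup E_1\sqcup\dots\sqcup E_9$, where $X$ is a finite symmetric generating set containing $t$. A reduced word in the $w_j$ labels a path in which $X$-edges are never adjacent, successive $E$-edges have different indices, and the labels of the $E$-edges avoid any prescribed finite set if $n$ is large. By \cite[Lemma 4.21]{DGO17}, such paths have two properties.
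\begin{itemize}
\item They are $(4,1)$-quasigeodesics.
\item Given $\varepsilon$, if two of them are long enough, with initial points $\varepsilon$-close and terminal points $\varepsilon$-close, then four successive $E$-edges of one are connected to four successive $E$-edges of the other. Connected edges have the same index $i$ and lie in one coset of $E_i$.
\end{itemize}
By the first property, $B$ is free on the $w_j$ and undistorted, hence quasiconvex.

Suppose $gvg^{-1}=v'$ with $v,v'\in B\setminus\{1\}$. To show that $g\in B$, we may assume that $v$ and $v'$ are cyclically reduced. Apply the second property to the path from $g$ labelled $v^k$ and the path from $1$ labelled $(v')^k$, for large $k$. Among the four edges of the first path, two successive ones have indices $i,j\notin\{2,5,8\}$. Such a pair occurs only where two letters $w^{\pm1}$ meet. So these edges share a vertex $z\in gB$, and the corresponding edges of the second path share a vertex $z'\in B$. Then $z^{-1}z'\in E_i\cap E_j=1$, so $g\in B$.
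\end{proof}

\begin{lem}\label{lem: moves}
Let $G$ be good, let $K\trianglelefteq G$ with $G/K$ a $\pi$-group, and let $F\subseteq G$ be finite. Either of the following can be achieved in a good quotient $\bar G$, in such a way that the kernel lies in $K$, the set $F$ maps injectively, and the groups in $\mathcal C$ embed as members of the new family.
\begin{enumerate}
\item[(a)] Given $g$ of infinite order and $q\in\pi$: the image of $g$ has finite order, and some member of the new family contains an element of $\bar K$ of order $q$.
\item[(b)] Given a non-abelian $A\le G$ and $t\in K$: the image of $t$ lies in the image of $A$.
\end{enumerate}
\end{lem}

\begin{proof}
Enlarge $F$ to contain $1$, a non-trivial commutator, and the groups in $\mathcal C$. We apply Fact~\ref{fact: filling}.

For (a), let $B=E(g)=\langle c\rangle$, and let $m$ be the order of $c$ modulo $K$. Take $N=\langle c^{mq^j}\rangle$ with $j$ large, and add $\bar B$ to the family.

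For (b), we may assume $t\ne1$. The group $A\cap K$ is non-abelian, since $A$ contains a free group of rank two and $G/K$ is torsion. Apply Lemma~\ref{lem: malnormal} to $A\cap K$ and $t$, obtaining $B=\langle w_1,w_2,w_3\rangle\le K$. Any finite subset of $B\setminus\{1\}$ survives under some retraction of $B$ onto $\langle w_2,w_3\rangle$, because a non-abelian free group satisfies no non-trivial identity with constants. Let $N$ be the kernel of such a retraction for $F'$. Then $\bar B$ is free, so the family need not grow. The image of $w_1$ lies in $\bar A$, and hence so does that of $t$.
\end{proof}

Consider the direct limit of a sequence of such moves. The groups in the families embed in the limit. If a non-trivial element of the limit has finite order, then from some stage on its centralizer is a conjugate of one fixed member of the family. The same is then true in the limit. So a limit which is torsion is a $\pi$-group, and all its abelian subgroups are finite.

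\subsection{Two lemmas}

\begin{lem}\label{lem: criterion}
Let $M$ be a $\pi$-group whose abelian subgroups are finite. Let $K_j\trianglelefteq M$ be such that $M/K_j\in\N$ and each $K_j$ has elements of infinitely many prime orders. Suppose any two non-commuting elements generate a subgroup containing some $K_j$. Then $M\in\N$.
\end{lem}

\begin{proof}
A non-abelian $A\le M$ has a two-generated subgroup containing some $K_j$, and $A/K_j$ is finitely generated. So $A$ is finitely generated. Let $A/A'$ be an infinite section. If $A'$ is non-abelian, then $A/A'$ is a section of some $M/K_j$. Otherwise $A'$ is finite, while $A$ is non-abelian and contains some $K_j$. In both cases $A/A'$ has elements of infinitely many prime orders.
\end{proof}

\begin{lem}\label{lem: monster}
Let $G$ be good, $U\trianglelefteq G$ with $G/U\in\N$, and $F\subseteq G$ finite. There is $U'\trianglelefteq G$ with $U'\le U$ such that:
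\begin{enumerate}
\item $G/U'\in\N$, and $F$ maps injectively to $G/U'$;
\item $U/U'$ has elements of infinitely many prime orders;
\item every non-abelian subgroup of $G/U'$ contains $U/U'$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem: moves} repeatedly, with $K$ the image of $U$, keeping $F$ injective. Use (a) to make each element of $G$ torsion. Use it also once for each $q\in\pi$, which is possible since a good group has elements of infinite order. For each $x,y\in G$ and $t\in U$, use (b) at some stage to put $t$ into $\langle x,y\rangle$, unless $x$ and $y$ already commute. Let $G/U'$ be the limit. Then (2) and (3) hold, and Lemma~\ref{lem: criterion}, with $K_j=U/U'$, gives (1).
\end{proof}

\subsection{Conclusion of the proof}

Let $Q\in\N$. Choose a finitely generated non-abelian free group $G=\{g_0,g_1,\dots\}$ and an epimorphism $G\to Q$, with kernel $M$. We construct normal subgroups
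\[
1=R_0\le R_1\le\cdots\qquad\text{and}\qquad G=U_0\geq U_1\geq\cdots
\]
such that $G/R_k$ is good, $G/U_k\in\N$, $U_kM=G$, and $R_k\le K_k$, where $K_k=U_k\cap M$. Note that $G/K_k\cong G/U_k\times Q$ is in $\N$. Stage $k$ has two parts.

First, apply finitely many moves from Lemma~\ref{lem: moves} to $G/R_k$, with $K$ the image of $K_k$. We obtain $R_{k+1}\le K_k$ such that $g_k$ has finite order modulo $R_{k+1}$, and such that for all $x,y,t\in\{g_0,\dots,g_k\}$,
\begin{equation}\label{eq: requirement}
[x,y]\notin R_{k+1}\ \text{ and }\ t\in\langle x,y\rangle K_k\quad\Longrightarrow\quad t\in\langle x,y\rangle R_{k+1}.
\end{equation}
For \eqref{eq: requirement}, write $t=au$ with $a\in\langle x,y\rangle$ and $u\in K_k$, and apply (b) to $u$, unless $x$ and $y$ already commute.

Second, apply Lemma~\ref{lem: monster} to $G/R_{k+1}$ and $U_k/R_{k+1}$ to obtain $U_{k+1}$. Let $F$ contain $1$, the image of $g_k$, and a non-trivial commutator of elements of $M/R_{k+1}$. Such a commutator exists because $Q$ is torsion and $G/R_{k+1}$ contains a free group of rank two. The image of $M$ in $G/U_{k+1}$ is then non-abelian. So $U_{k+1}M$ contains $U_k$, and therefore equals $G$. This completes the stage.

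Let $R=\bigcup_kR_k$ and $P=G/R$. Then $R\le K_k$ for all $k$. If $g_k\notin R$, then $g_k\notin U_{k+1}$, so $\bigcap_kU_k=R$. Since $U_kM=G$, the subgroups $U_k/R$ witness that the epimorphism $P\to Q$ is invisible.

It remains to show that $P\in\N$. As $\N$ is closed under extensions, it suffices to apply Lemma~\ref{lem: criterion} to $M/R$ and the subgroups $K_k/R$. The group $P$ is a torsion limit of moves, so it is a $\pi$-group whose abelian subgroups are finite. Each $M/K_k$ is in $\N$. Each $K_k/R$ has elements of infinitely many prime orders, since it maps onto $K_k/K_{k+1}\cong U_k/U_{k+1}$.

Finally, let $x,y\in M$ with $[x,y]\notin R$, and put $A=\langle x,y\rangle$. Choose $j$ with $[x,y]\notin U_j$. For $k\geq j$, Lemma~\ref{lem: monster}(3) gives $AU_{k+1}\supseteq U_k$. Hence $AU_k\supseteq U_j$ for all $k\geq j$. Intersecting with $M$ gives $AK_k\supseteq K_j$. By \eqref{eq: requirement}, applied at a late enough stage, each $t\in K_j$ lies in $AR$. So the image of $A$ contains $K_j/R$, as required.\qed

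\end{document}
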